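\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Symplectic fillings and Milnor open books of genus one]{Lefschetz fibrations on minimal symplectic fillings of weighted homogeneous singularities of Milnor genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every minimal symplectic filling of the link of a rational weighted homogeneous surface singularity of Milnor genus $g\le 1$ is deformation equivalent to a genus-$g$ positive allowable Lefschetz fibration, and that all these fibrations bound the same open book. This extends the fibration theorem of Choi and Park from quotient singularities to a class in which the three Seifert invariants vary in intervals. For $g=1$ we show along the way that every minimal symplectic filling is a Milnor fiber.
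\end{abstract}

\maketitle

\section{Introduction}

A positive allowable Lefschetz fibration (PALF) over the disk describes a Stein filling by a factorization of the monodromy of an open book into right-handed Dehn twists. For a planar open book, C.~Wendl~\cite{W} showed that all minimal symplectic fillings arise in this way. This fails in genus one: V.~Brejevs and A.~Wand~\cite{BW} found Stein fillable genus-$1$ open books with no positive factorization at all.

Links of surface singularities are a natural place to look for positive results. The minimal fillings of the link of a quotient singularity were classified by P.~Lisca~\cite{L}, H.~Ohta and K.~Ono~\cite{OO1}, and M.~Bhupal and K.~Ono~\cite{BOn}, and they were identified with Milnor fibers in~\cite{NP,PPSU}. Extending work of M.~Bhupal and B.~Ozbagci~\cite{BOz} on the cyclic case, H.~Choi and J.~Park~\cite{CP1} proved that each of them admits a PALF of genus $0$ or $1$, and that each is obtained from the minimal resolution by rational blowdowns.

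Later work has mostly concerned planar links. Let the resolution graph be star-shaped, with $n$ arms and central weight $-b$. Choi and Park~\cite{CP2,CP3} studied the range $b\ge n+1$, and it is shown in~\cite{CP3} that all minimal fillings are Milnor fibers if $b\ge n+3$. O.~Plamenevskaya and L.~Starkston~\cite{PS1} found fillings with $b=n+1$ which are not Milnor fibers. Beyond the planar case, the fillings of sandwiched and some other rational singularities are known to carry planar \emph{nearly} Lefschetz fibrations~\cite{MRW,PS2,BP}. These have additional singular fibers which are not of Lefschetz type.

In this article we obtain genuine genus-$1$ fibrations for a large class of non-planar links. The \emph{Milnor genus} of a rational singularity is the page genus of the open book defined by a generic linear form. It is at most $1$ for every quotient singularity~\cite{Da}.

\begin{thm}\label{main}
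Let $(X,0)$ be a rational weighted homogeneous surface singularity of Milnor genus $g\le 1$. Then every minimal symplectic filling of its link is symplectic deformation equivalent to a genus-$g$ PALF over the disk whose boundary is the Milnor open book of a generic linear form.
\end{thm}

The case $g=0$ is Wendl's theorem. Write $\alpha_i/\beta_i$ for the continued fraction of the $i^{\mathrm{th}}$ arm. By Proposition~\ref{list}, the case $g=1$ consists of the graphs with $n=3$ and $b=2$ in the following table.
\begin{equation}\label{table}
\begin{array}{c|ccc}
\text{type}&\alpha_1/\beta_1&\alpha_2/\beta_2&\alpha_3/\beta_3\\ \hline
\mathbf D&\ge 2&\ge 2&\text{arbitrary}\\
\mathbf E_6&2&\text{in }[3/2,2)&\text{in }[3/2,2)\\
\mathbf E_7&2&3/2&\text{in }[4/3,3/2)\\
\mathbf E_8&2&3/2&5/4
\end{array}
\end{equation}
The quotient singularities among them are those with $\sum 1/\alpha_i>1$, whereas every triple $(\alpha_1,\alpha_2,\alpha_3)$ occurs in the table. So Theorem~\ref{main} removes the finiteness of the fundamental group on which~\cite{CP1} relies, and it also fixes the open book in advance. It is a consequence of the following classification.

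\begin{thm}\label{milnor}
Let $(X,0)$ be a rational weighted homogeneous surface singularity. Suppose that its Milnor genus is $1$, or that $n\in\{3,4\}$ and $b\ge n$. Then every minimal symplectic filling of its link is symplectic deformation equivalent to a Milnor fiber of a weighted homogeneous singularity with the same resolution graph. If $n=3$, this singularity is $(X,0)$ itself.
\end{thm}

\begin{remark}
The genus in Theorem~\ref{main} is optimal, since the links in~\eqref{table} are not planar~\cite{GGP}. We extend only the fibration part of the theorem of Choi and Park. The part on rational blowdowns is false in this generality, by examples of Starkston~\cite{St} with $g=0$. Unlike~\cite{CP1}, we do not list the vanishing cycles.
\end{remark}

The proof uses neither a list of fillings nor $P$-resolutions. As in~\cite{OO1,BOn}, we close up a filling with a neighborhood of the compactifying divisor $D$. We find a ruling of the closed manifold whose fibers meet $D$ in at most four points. The cross-ratio of four such points is a map between $2$-spheres, and we deform it to a branched covering. This produces an integrable complex structure for which $D$ is holomorphic. A construction of H.~Pinkham then identifies the filling with a Milnor fiber, on which the linear form gives the fibration.

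Section 2 collects generalities and derives the table. Section 3 reviews what is needed when the closed manifold is already complex. The complex structure is constructed in Section 4. In Section 5 we find the rulings and prove both theorems.

\section{Generalities on weighted homogeneous surface singularities}

\subsection{Symplectic fillings}

Let $(Y,\xi)$ be the link of a rational singularity with its Milnor fillable contact structure. Since $H^2(Y;\mathbb R)=0$, attaching a collar turns a weak filling into a strong one, also in families~\cite{El}. We therefore work with weak fillings. Two of them are \emph{deformation equivalent} if, after a diffeomorphism, they are joined by a path $(\omega_s,\xi_s)$ of symplectic forms and contact structures with $\omega_s|_{\xi_s}>0$. Minimality is invariant under deformation. On a strictly pseudoconvex domain, all symplectic forms taming the complex structure give equivalent fillings, because they form a convex set.

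A PALF on a filling is understood up to rounding corners. Its fibers are required to be symplectic and its boundary open book to support $\xi$.

\begin{thm}[\cite{W}]\label{wendl}
Given a planar open book supporting a contact $3$-manifold, every minimal strong filling is deformation equivalent to a PALF bounded by this open book.
\end{thm}

\subsection{Minimal resolutions and the Milnor genus}

Let $(X,0)$ be rational and weighted homogeneous. Cyclic quotient singularities have Milnor genus $0$, and we leave them aside. The minimal resolution graph $\Gamma$ then has a central vertex of weight $-b$ and $n\ge3$ arms. The weights $-b_{ij}\le -2$ on the $i^{\mathrm{th}}$ arm, read from the center, are given by $\alpha_i/\beta_i=[b_{i1},b_{i2},\dots]$.

A function $f$ with an isolated singularity on $(X,0)$ defines a \emph{Milnor open book} $f/|f|$, which supports $\xi$~\cite{CNP}. Let $Z=\sum z_vE_v$ be the fundamental cycle, and put $n_v=-Z\cdot E_v$ and $r=\sum n_v$. The divisor of a generic linear form consists of $Z$ and of $n_v$ transverse disks (\emph{arrows}) on each $E_v$. By A'Campo's formula and the equality $Z^2+K\cdot Z=-2$, the page has $r$ boundary components and genus
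\begin{equation}\label{genus}
g=-Z^2-r=\sum_v(z_v-1)n_v .
\end{equation}
This is the least genus of any Milnor open book~\cite{AB}.

\begin{prop}\label{list}
We have $g=0$ if and only if $b\ge n$. The rational star-shaped graphs with $g=1$ are exactly those with $n=3$ and $b=2$ which, after ordering the arms, appear in~\eqref{table}.
\end{prop}

\begin{proof}
If $b\ge n$, then $Z$ is reduced and $g=0$. Now suppose that $g\le1$. By~\eqref{genus}, exactly $g$ arrows lie on a vertex of multiplicity $2$, and the others lie on vertices of multiplicity $1$. Replace an arrow of the first kind by a $(-2)$-vertex, and each other arrow by a $(-1)$-vertex, all with multiplicity $1$. The resulting cycle $Z'$ is orthogonal to every vertex, and $K\cdot Z'=K\cdot Z-(r-g)=2g-2$.

A $(-1)$-vertex of multiplicity $1$ has a single neighbor, again of multiplicity $1$. Blow down such vertices as long as possible. This preserves $K\cdot Z'$ and does not affect the vertices of higher multiplicity. We end either with one vertex of weight $0$, or with all weights at most $-2$. In the first case $g=0$ and $Z$ is reduced, so $b\ge n$. In the second case $K\cdot Z'\ge0$, so $g=1$ and all weights are $-2$. We have then reached an affine Dynkin tree, in which the added $(-2)$-vertex has multiplicity $1$.

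Thus, if $g=1$, the graph $\Gamma$ is obtained from a diagram $D_k$, $E_6$, $E_7$ or $E_8$ by replacing each end of multiplicity $1$ with a chain of vertices of multiplicity $1$. There are $3$, $2$, $1$ and $0$ such ends, respectively. Since the adjacent vertex has multiplicity $2$, each chain is either $[2]$ or begins with an entry at least $3$. In other words, its value $x$ satisfies $x\ge2$. Finally, $[2,x]$ and $[2,2,x]$ run through the rational numbers in $[3/2,2)$ and $[4/3,3/2)$, and every arm has the form $[2,\dots,2,x]$. This gives~\eqref{table}.

Conversely, on such a graph take the fundamental cycle of the Dynkin diagram and extend it by $1$ along the chains. This cycle is anti-nef of arithmetic genus $0$. A smaller positive anti-nef cycle would restrict to a smaller one on the Dynkin diagram, so it is the fundamental cycle. Hence the graph is rational, and~\eqref{genus} gives $g=1$.
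\end{proof}

\subsection{Compactifying divisors}\label{cap}

By~\cite{Pi1}, $X=\operatorname{Spec}R_0$, where
\[
R_0=\bigoplus_{k\ge0}H^0(\PP,\lfloor k\Delta\rfloor),\qquad
\Delta=(b-n)P_0+\sum_{i=1}^n\frac{\alpha_i-\beta_i}{\alpha_i}P_i ,
\]
and rationality means that $H^1(\PP,\lfloor k\Delta\rfloor)=0$ for all $k\ge0$. Let $\widehat X$ be obtained from $\operatorname{Proj}R_0[u]$, with $\deg u=1$, by resolving the cyclic quotient points at infinity. The \emph{compactifying divisor} $D=\widehat X\setminus X$ is a star-shaped configuration of spheres. Its central curve $D_0$ has square $b-n$, and its arms are given by the continued fractions of $\alpha_i/(\alpha_i-\beta_i)$. If $b>n$, we blow up the node joining $D_0$ to the first arm $b-n$ times and keep the same notation, so that $D_0^2=0$.

Fix a very ample divisor $H=\sum h_vD_v$ supported on $D$, with all $h_v>0$ and $H^1(\widehat X,\OO(H))=0$. Choose a homogeneous basis $1,f_1,f_2,\dots$ of its sections and put
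\[
\rho=\sum|f_j|^2,\qquad \varphi=\tfrac12\log(1+\rho).
\]
The function $\rho$ increases along the orbits of $\mathbb R_+\subset\mathbb C^*$, so all its positive levels are copies of $(Y,\xi)$. With the Fubini--Study form, $\{\varphi\ge c\}\cup D$ is a concave filling. Gluing it to a filling $W$ gives a closed symplectic manifold $(M,\omega)$ containing $D$. It has a tame almost complex structure $J$ which is integrable near $D$, and $W$ is deformation equivalent to $M\setminus(\{\varphi>C\}\cup D)$ for all large $C$.

More generally, suppose that $D$ is holomorphic for some complex structure on a neighborhood. A \emph{boundary function} is a function $-\log\|s\|$, where $s$ is the canonical section of $\OO(H)$ and the metric has positive curvature near $D$. The function $\varphi$ above is an example. The next lemma is a simple case of the invariance of divisor complements studied in~\cite{McL,LM}.

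\begin{lem}\label{compare}
For $j=0,1$, let $J_j$ be a complex structure near $D\subset M$ for which $D$ is holomorphic, and let $\varphi_j$ be a boundary function for $J_j$. Suppose that $J_0=J_1$ near the nodes of $D$. Let $\omega_s$, $0\le s\le1$, be symplectic forms on $M$ which are positive on the components of $D$ and tame $J_0$ at the nodes. Then, for large $C$, the two fillings $\bigl(M\setminus(\{\varphi_j>C\}\cup D),\omega_j\bigr)$ are deformation equivalent.
\end{lem}

\begin{proof}
Put $\lambda_j=-d\varphi_j\circ J_j$, and let $\varphi_s$ and $\lambda_s$ be the linear interpolations. Let $\eta$ be either $d\lambda_s$ or $\omega_s$. In both cases $\eta$ is smooth across $D$, is positive on its components, and tames $J_0$ near the nodes. It suffices to show that
\[
d\varphi_s\wedge\lambda_s\wedge\eta>0
\]
on a punctured neighborhood of $D$ independent of $s$. Indeed, $\ker\lambda_s$ is then a contact structure on $\{\varphi_s=C\}$ on which $\omega_s$ is positive.

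Near a node $xy=0$, the function $\varphi_s$ equals $-h\log|x|-h'\log|y|$ up to a smooth term, so $d\varphi_s\ne0$. Also $\lambda_s=-d\varphi_s\circ J_0$, and the inequality follows from tameness.

Elsewhere, let $y_j$ be a local $J_j$-holomorphic equation of $D$. Up to smooth terms, $\varphi_j=-h\log|y_j|$ and $\lambda_j=-h\,d\arg y_j$. On the normal plane, $y_0$ and $y_1$ induce linear coordinates with the same orientation. There both forms $d\log|y_j|$ equal $1$ on the radial vector field, while both forms $d\arg y_j$ vanish on it and are positive on the rotation field. So at distance $\varrho$ from $D$, the form $d\varphi_s\wedge\lambda_s$ is $\varrho^{-2}$ times a uniformly positive multiple of the normal area form, up to an error $O(\varrho^{-1})$. As $\eta$ is positive on $TD$, the inequality holds for small $\varrho$.
\end{proof}

\section{Review for the complex cases}

The two results of this section are essentially known. We include proofs because we need them up to symplectic deformation. The first is Pinkham's construction of deformations of negative weight~\cite{Pi2}; see also~\cite{SSW}.

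\begin{prop}\label{pinkham}
Let $M$ be a smooth projective rational surface containing a normal crossing divisor $D$ of rational curves with the dual graph of Section~\ref{cap}. Then there is a boundary function $\varphi$ with the following property. For large $C$, if the K\"ahler domain $M\setminus(\{\varphi>C\}\cup D)$ is minimal, it is deformation equivalent to a Milnor fiber of a weighted homogeneous singularity with graph $\Gamma$.
\end{prop}

\begin{proof}
Contract the arms of $D$ to obtain a surface $\overline M$, and let $\overline D$ be the image of $D_0$. Define $\Delta$, $R_0$ and $X$ using the points $P_i$ where the arms meet $D_0$. There are exact sequences
\[
0\to\OO_{\overline M}((k-1)\overline D)\to\OO_{\overline M}(k\overline D)\to\OO_{\PP}(\lfloor k\Delta\rfloor)\to0 .
\]
Since $H^1(\OO_{\overline M})=0$ and $X$ is rational, induction gives $H^1(\OO_{\overline M}(k\overline D))=0$ for $k\ge0$. Hence the ring $R=\bigoplus_{k\ge 0} H^0(\OO_{\overline M}(k\overline D))$ satisfies $R/tR=R_0$, where $t$ is the canonical section of degree $1$. In particular $R$ is finitely generated, and $\overline M\to\operatorname{Proj}R$ is a birational morphism which is an isomorphism near $\overline D$.

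Consider the flat family $\operatorname{Proj}\bigl(R[u]/(t-\tau u)\bigr)$, $\tau\in\mathbb C$. Its fiber is $\operatorname{Proj}R_0[u]$ for $\tau=0$ and $\operatorname{Proj}R$ otherwise. It is locally trivial along $u=0$, because $t$ is an equivariant submersion along $X\setminus\{0\}\subset\operatorname{Spec}R$. Resolving at infinity simultaneously gives a family $\widehat X_\tau\supset D$ with $\widehat X_0=\widehat X$. For $\tau\neq0$, the surface $M$ is a resolution of $\widehat X_\tau$.

Since $H^1(\widehat X,\OO(H))=0$, the sections $f_j$ extend to this family for small $\tau$. They define boundary functions $\varphi_\tau$. Fix a small $c>0$. As a logarithmic form, $\partial\varphi_0$ has no zero on the compact set $\{\varphi_0\ge c\}\cup D$. So for small $\tau$ the function $\varphi_\tau$ is strictly plurisubharmonic and has no critical point on $\{\varphi_\tau\ge c\}$. Take $\varphi=\varphi_\tau$. The domain in the statement is then equivalent to $\{\varphi\le c\}\subset M$, which is a resolution of the part $X_\tau$ of the nearby fiber lying in a Milnor ball. By assumption it is the minimal resolution.

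If $X_\tau$ is smooth, we are done. Otherwise its singularities are rational, since rationality is an open condition. Each of them has a smoothing with a simultaneous minimal resolution, given by the Artin component~\cite{Ar}. By openness of versality, these smoothings are induced together by a curve through $X_\tau$ in a versal deformation of $X$. We obtain a smooth family of strictly pseudoconvex domains joining the minimal resolution of $X_\tau$ to a Milnor fiber of $X$. A K\"ahler form on the first tames the nearby complex structures, so the two fillings are equivalent.
\end{proof}

\begin{prop}\label{morse}
Let $f$ be a function with an isolated singularity on $(X,0)$. Then every Milnor fiber of $(X,0)$ is deformation equivalent to a holomorphic PALF bounded by the Milnor open book of $f$.
\end{prop}

\begin{proof}
Extend $f$ to the ambient affine space, and let $X_\tau$ be a smoothing. Choose $0<|\tau|\ll\delta\ll\epsilon\ll1$ and put $V=X_\tau\cap\{\rho\le\epsilon,\ |f|\le\delta\}$. Near $\partial V$, the map $f$ is a small perturbation of the corresponding map on $X$. So it has no critical points there, and it induces the Milnor open book. Its critical set is a compact analytic subset of a Stein manifold, hence finite. After adding a small generic linear function, the critical points are nondegenerate and have distinct values. The resulting Lefschetz fibration is allowable because $V$ contains no compact curve.

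It remains to compare $V$ with $X_\tau\cap\{\rho\le\epsilon\}$. Fix a large $k$ and consider the domains
\[
(\rho/\epsilon)^k+s\,(|f|/\delta)^{2k}\le1,\qquad 0\le s\le1 .
\]
By the curve selection lemma, $d|f|^2$ is never a negative multiple of $d\rho$ on $X\setminus\{0\}$ near $0$ (compare~\cite[Corollary 3.4]{Mi}). Hence these domains have smooth strictly pseudoconvex boundary in $X$, and therefore in $X_\tau$ for small $\tau$. They join the Milnor fiber to a rounding of $V$.
\end{proof}

\section{Complex structures on ruled $4$-manifolds}

In this section $(M,\omega)$ is a closed symplectic $4$-manifold, $J$ is a tame almost complex structure, and $D$ is a normal crossing configuration of embedded $J$-holomorphic spheres. We assume that $J$ is integrable near $D$.

\subsection{Blowing down}\label{down}

Suppose that $J$ is integrable near a compact $J$-curve $D'\supset D$, and let $C\not\subset D'$ be an embedded $J$-sphere. We can make $J$ integrable near $C$ as well, keeping $C$ holomorphic and not changing $J$ near $D'$. To do so, give the normal bundle of $C$ a holomorphic structure extending the one it has near the finite set $C\cap D'$. Choose a tubular neighborhood map which is biholomorphic near this set and has complex linear derivative along $C$. The transported complex structure agrees with $J$ along $C$. So it can be patched with $J$ in a thin neighborhood by a $C^0$-small change, which preserves tameness.

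In particular, we can contract a $J$-holomorphic $(-1)$-sphere holomorphically. Given a class $T$, we repeat this for $(-1)$-spheres orthogonal to $T$, adding each strict transform to $D'$. Since $b_2$ drops each time, we reach a contraction $M\to M_0$ such that $M_0$ contains no $J$-holomorphic $(-1)$-sphere orthogonal to $T$. We call $M_0$ a \emph{$T$-minimal model}. Classes on $M_0$ are identified with their pullbacks. The total transform of a $J$-curve in $M_0$ is a $J$-curve in $M$, so it has positive area.

\subsection{Deforming the cross-ratio}

The next lemma is an equivariant form, for spheres, of a theorem of A.~Edmonds~\cite{Ed} on deforming maps to branched coverings. The idea of constructing algebraic curves in ruled surfaces from topological coverings is taken from S.~Orevkov's work on trigonal curves~\cite{Or}.

Let $B$ be an oriented $2$-sphere with a nontrivial orientation-preserving involution $\iota$. Let $Q\subset B$ be a finite invariant set containing the two fixed points, and fix an invariant complex structure near $Q$. We call a smooth map $w\colon B\to\PP$ \emph{admissible} if $w\circ\iota=1/w$, if $w$ is holomorphic near $Q$, and if $Q_w=w^{-1}\{0,1,\infty\}$ is contained in $Q$.

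\begin{lem}\label{cover}
Every admissible map $w$ is the starting point of a path $w_s$ of admissible maps such that $Q_{w_s}=Q_w$, $w_s=w$ near $Q_w$, and $w_1$ is holomorphic for an invariant complex structure on $B$ which extends the given one near $Q$. The same holds if all reference to $\iota$ is omitted.
\end{lem}

\begin{proof}
All homotopies below are equivariant, are fixed near $Q_w$, and avoid $0,1,\infty$ elsewhere. It suffices to reach a constant map or an orientation-preserving branched covering. Indeed, such a map is holomorphic for some invariant complex structure. An equivariant isotopy of $B$ supported near $Q\setminus Q_w$ makes this structure agree with the given one. The intermediate maps can then be made holomorphic near these points by a cut-off in a chart. At a fixed point we use the chart $\log(-w)$, in which the maps are odd.

The local degrees at $Q_w$ are positive, so $w$ takes either all or none of the values $0,1,\infty$. In the second case $w$ lifts to the hyperbolic plane. The lift is equivariant for a half-turn, and we contract it along geodesics to the center of the half-turn. From now on we assume that $w$ takes all three values.

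\emph{Step 1: the graph.} Make $w$ transverse to the unit circle away from $1$. This can be done equivariantly: at a fixed point with $w=-1$ we add a small linear term to $\log(-w)$, and away from the fixed points $\iota$ acts freely. Then $G=\{|w|=1\}$ consists of a graph with vertex set $w^{-1}(1)$ and of some \emph{free circles} without vertices. Orient $G$ as the boundary of $\{|w|<1\}$. Near a vertex, $w=1+\zeta^e$ in some holomorphic coordinate. Therefore, along \emph{every} edge, $\arg w\in(0,2\pi)$ tends to $0$ at the start and to $2\pi$ at the end.

\emph{Step 2: removing the free circles.} Suppose that there is a free circle. Since $B$ is connected, some component $U$ of $B\setminus G$ is adjacent both to a free circle $c$ and to an edge. By symmetry we may assume that $|w|<1$ on $U$. Join $c$ to an edge by an embedded arc $\gamma$ in $U\setminus Q_w$. Continued along $\gamma$ from a value in $(0,2\pi)$, the function $\arg w$ ends in $2\pi k+(0,2\pi)$ for some integer $k$. Sliding the end of $\gamma$ past a vertex of $\partial U$ changes $k$ by $\pm1$, according to the direction. So we may assume that $k=0$.

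A thin rectangle around $\gamma$ is now mapped by $\log w$ into
\[
\Omega=\{\operatorname{Re}<0\}\cup\{0<\operatorname{Im}<2\pi\}.
\]
The pair $(\Omega,\Omega\cap i\mathbb R)$ is diffeomorphic to a plane with a line, and $\exp\Omega$ avoids $0,1,\infty$. Hence a homotopy supported in the rectangle changes $G$ by a band sum along $\gamma$. We perform the symmetric homotopy along $\iota\gamma$. The two arcs lie on opposite sides of $G$, so they are disjoint when the end points are generic.

If $\iota c\ne c$, each band merges a free circle into an edge. If $\iota c=c$, then $U$ and $\iota U$ lie in different components of $B\setminus c$, so the two arcs end on different edges. The first band merges $c$ into one of these. The second joins two different edges and creates no free circle. In both cases the number of free circles drops, so we can remove them all.

\emph{Step 3: the complementary regions.} Keeping $|w|$ fixed, make $\arg w$ increase with positive derivative along each edge. By Step 1 this is a linear interpolation, which we make equivariant by averaging. Then $w$ is an orientation-preserving branched covering near $G$.

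For small $\delta$, let $U'$ be a component of $\{\delta\le|w|\le1-\delta\}$. It is a planar surface, and near its boundary $w$ is an orientation-preserving covering. Let $e_1,e_2,\dots$ be the degrees of the boundary circles over $|w|=\delta$, and $d_1,d_2,\dots$ those over $|w|=1-\delta$. Then $\sum e_i=\sum d_i$. Take a rational function with zeros of orders $e_i$ and poles of orders $d_i$, and restrict it to the preimage of a large annulus. After reparametrizing source and target, we get a branched covering $w'$ of $\{\delta\le|w|\le1-\delta\}$ by $U'$ which equals $w$ near $\partial U'$.

As $U'$ is planar, $w/w'$ has a logarithm. Near each boundary circle this logarithm is a constant in $2\pi i\mathbb Z$. On a circle of degree $d$, composing $w'$ with a twist of the collar through the angle $\pm2\pi/d$ changes this constant by $\pm2\pi i$, and does not change $w'$ near the boundary. So we may assume that all the constants vanish. Then $w'\exp(s\log(w/w'))$ is a homotopy from $w'$ to $w$, fixed near $\partial U'$.

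We replace $w$ by $w'$ on each $U'$, and treat $\{|w|>1\}$ by symmetry. Without $\iota$, we treat it by the same argument. The result is a branched covering.
\end{proof}

\subsection{Rulings of degree at most four}

\begin{prop}\label{integrable}
Let $F\subset M$ be an embedded $J$-sphere with $F^2=0$. Suppose that either $F\cdot D\in\{2,3\}$, or $F\cdot D=4$ and at least two components $D_v$ satisfy $F\cdot D_v=1$. Then there are
\begin{enumerate}
\item a complex structure $J'$, equal to $J$ near the nodes of $D$, for which $M$ is a rational surface and $D$ is holomorphic;
\item a path of symplectic forms from $\omega$ to a K\"ahler form for $J'$, all of which are positive on the components of $D$ and tame $J$ at the nodes.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the ruling.} Make $J$ integrable near $F$ and keep it fixed there, so that the class $F$ stays nef. Let $M_0$ be an $F$-minimal model. By~\cite{McD}, $b_2^+(M)=1$, and for every tame almost complex structure a connected, possibly reducible, curve in the class $F$ passes through each point.

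Consider the image of such a curve in $M_0$. Its components are orthogonal to $F$. If they all had negative square, then, since $K\cdot F=-2$, one of them would be a $(-1)$-sphere by adjunction. So some component has nonnegative square, and by the light cone lemma its class is $aF$ with $0<a\le1$. Adjunction shows that $a=1$ and that the curve is an embedded sphere. These spheres are the fibers of a smooth bundle $M_0\to\Sigma$. Let $\pi\colon M\to\Sigma$ be the composition. By positivity of intersections, the horizontal components of $D$ are branched coverings of $\Sigma$. In particular $\Sigma$ is a sphere. We call the local branches of these components the \emph{sheets}.

Let $P\subset\Sigma$ be a finite set containing the images of the contracted curves, of the vertical components and nodes of $D$, and of all branch points, together with one further point. Make $J$ integrable near the fibers over $P$. This may move the other fibers, but it creates no reducible fiber since $b_2(M_0)=2$, and no new branch point by the Riemann--Hurwitz formula. Now $\pi$ is holomorphic near $\pi^{-1}(P)$ for a complex structure near $P$. Over $\Sigma\setminus P$ the sheets are disjoint and unbranched.

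\emph{Step 2: at most three sheets.} Suppose that $F\cdot D=3$. Each fiber over $\Sigma\setminus P$ is a Riemann sphere, and sending the three sheets to $0,1,\infty$ defines local trivializations with locally constant transition maps. So any complex structure $j$ on $\Sigma$ extending the given one near $P$ induces a complex structure $J_j$ over $\Sigma\setminus P$, for which the sheets are holomorphic. Near $P$ these trivializations are $J$-holomorphic, so $J_j=J$ there and $J_j$ extends over $M$. We take $J'=J_j$.

If $F\cdot D=2$, we add a third sheet over $\Sigma\setminus P$. It only needs to be smooth, disjoint from $D$, and holomorphic on punctured disks around $P$. Choose it holomorphically near all points of $P$ except one unbranched point. There is no obstruction to extending it over the complement of that point, because the fiber $\mathbb C^*$ is connected. Near the last point it is homotopic to a holomorphic section $z\mapsto z^k\in\mathbb C^*$, and we replace it by this section.

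\emph{Step 3: four sheets.} Write the horizontal part of $D$ as $B\cup S\cup S'$, where $S$ and $S'$ are sections. Suppose that $B$ is irreducible, with covering involution $\iota$. For $q\in B$ over $\Sigma\setminus P$, let $u_q$ be the coordinate on the fiber through $q$ which sends $q,\iota q,S'$ to $0,\infty,1$. The cross-ratio
\[
w(q)=u_q(S)
\]
is meromorphic near $Q=B\cap\pi^{-1}(P)$, so it extends to an admissible map. If $B$ consists of two sections, we define $w$ on one of them and omit $\iota$. Lemma~\ref{cover} gives a path $w_s$ and a complex structure, which descends to a complex structure $j$ on $\Sigma$. We shall move $S$ so that its cross-ratio follows $w_s$.

Call $p\in P$ \emph{degenerate} if $w\in\{0,1,\infty\}$ over $p$. Nothing has to be moved near such a point. We claim that over any other $p\in P$ the fiber of $M$ can be contracted to a smooth fiber so that one of the following holds.
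\begin{enumerate}
\item[(a)] The four sheets are disjoint.
\item[(b)] In local coordinates with $\pi=z$ we have $B=\{y^2=z\}$, and exactly one of $S,S'$ passes through $y=z=0$.
\end{enumerate}
Start with any contraction. Suppose first that $B$ is unbranched over $p$. If two sheets meet, then at least three pass through the same point, because the cross-ratio is nondegenerate. As $D$ has no triple point, this point is blown up in $M$. So we may blow it up and contract the old fiber instead. This lowers the sum of the intersection numbers of the sheets, and repeating it leads to (a).

If $B$ is branched over $p$ and its image is singular, the singular point is again blown up in $M$, and the same operation lowers its $\delta$-invariant. So we may assume that $B=\{y^2=z\}$. Put $z=t^2$. Along a section, $(y-t)/(y+t)$ tends to $-1$ if the section passes through the origin, and to $1$ otherwise. Since $w=-1$ at $t=0$, we are in case (b). This proves the claim.

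Let $M\to M_1$ be the contraction obtained in this way. Mark the finitely many points in the nondegenerate fibers of $M_1$ which are images of contracted curves or of nodes of $D$. Consider the vertical vector field
\[
V_s=(\partial_s\log w_s)\,u\,\partial_u,\qquad u=u_q .
\]
It is unchanged when $q$ is replaced by $\iota q$, and it vanishes near the degenerate fibers. It extends holomorphically over the other fibers above $P$. This is clear in case (a). In case (b) we have $u\partial_u=(y^2-z)\partial_y/2t$, while $\partial_s\log w_s$ is odd in $t$.

The flow of $V_s$ fixes $B$ and carries $S$ to a section $S_s$ with cross-ratio $w_s$. Outside the degenerate fibers, $S_s$ is disjoint from $S'$, and it meets $B$ only where $S$ does. Multiply $V_s$ by a cut-off function which equals $1$ near $S_s$ and is supported in a small neighborhood of it. The new flow preserves $B$ and $S'$ and still carries $S$ to $S_s$. It is holomorphic near the marked points which lie on a sheet. The other marked points stay off $B\cup S_s\cup S'$, so we can alter the vertical field near their trajectories to be holomorphic there too. Let $\Theta$ be the time-one map.

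Use $B$ and $S'$ to define $J_j$ on $M_1$ as in Step 2. The section $S_1$ is $J_j$-holomorphic, since $w_1$ is holomorphic. Hence $B$, $S$, $S'$ and all fibers are holomorphic for $\Theta^*J_j$. This structure equals $J$ near the degenerate fibers and near the marked points, so it lifts to a complex structure $J'$ on $M$.

\emph{Step 4: the symplectic forms.} In all cases $\pi$ is $J'$-holomorphic with rational base and rational general fiber, so $(M,J')$ is a projective rational surface. Moreover $J'=J$ near the nodes of $D$ and near the critical set of $\pi$. We finish with W.~Thurston's argument~\cite{Th}. Let $\omega'$ be a K\"ahler form for $J'$ and $\sigma$ an area form on $\Sigma$. Put
\[
\omega_{s,\kappa}=(1-s)\omega+s\omega'+\kappa\,\pi^*\sigma,\qquad 0\le s\le1,\quad \kappa\ge0 .
\]
These forms are positive on the components of $D$, and they tame $J$ near the nodes and near the critical set. Away from the critical set, both $\omega$ and $\omega'$ are positive on the fibers. Hence $\omega_{s,\kappa}$ is symplectic for all $s$ when $\kappa$ is large, and for all $\kappa$ when $s=0$ or $s=1$. This gives the required path.
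\end{proof}

\section{Lefschetz fibrations on minimal symplectic fillings}

Let $(X,0)$ be as in Theorem~\ref{milnor}, let $W$ be a minimal filling, and form $(M,\omega,J,D)$ as in Section~\ref{cap}. For the rational double points $E_7$ and $E_8$, the minimal filling is unique up to symplectic deformation by~\cite{OO1}, so it is the Milnor fiber. In all other cases we shall find a sphere $F$ as in Proposition~\ref{integrable}.

We use the following observation. A chain of spheres with squares $(-1,-1)$ or $(-2,-1,-2)$, near which $J$ is integrable, contracts to a sphere of square $0$. So the chain, taken with multiplicities $(1,1)$ or $(1,2,1)$, is homologous to a family of disjoint embedded $J$-spheres. If we work in a contraction of $M$, a general member of such a family lifts to $M$.

\subsection{Case 1: $b\ge n$, or type $\mathbf D$}

If $b\ge n$, we take $F=D_0$. The horizontal components of $D$ are $n$ sections, and $n\in\{3,4\}$.

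In type $\mathbf D$ we have $D_0^2=-1$, and the first two arms of $D$ begin with $(-2)$-curves. Let $F$ be given by the resulting chain $(-2,-1,-2)$. It meets the first curve of the third arm twice. It meets the second curve of each of the other two arms once, when that curve exists, and it meets nothing else. So the hypothesis of Proposition~\ref{integrable} holds.

\subsection{Case 2: types $\mathbf E_6$ and $\mathbf E_7$}

Now $D_0^2=-1$, and the first arm of $D$ is a single $(-2)$-curve $D_1$. Denote the other arms by $A_1,A_2,\dots$ and $B_1,B_2,\dots$. Then $A_1^2=-3$ and $B_1^2=-m$, with $m=3$ in type $\mathbf E_6$ and $m=4$ in type $\mathbf E_7$. Following~\cite{OO1,BOn}, we first reduce to an anticanonical configuration.

Blowing down $D_0,D_1,A_1$ turns $B_1$ into a rational curve of square $6-m>0$ whose only singularity is an ordinary cusp. A closed symplectic $4$-manifold containing such a pseudo-holomorphic curve is rational~\cite{OO2}. So $M$ is rational, and Taubes' theorem~\cite{Ta} and the wall crossing formula~\cite{LL} give the following, for every tame $J$.
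\begin{quote}
$(*)$ Suppose that $e^2-K\cdot e=2k\ge0$, and that $K-e$ has negative intersection with a nef class. Then $e$ is zero or is represented by a possibly reducible $J$-curve through any $k$ given points.
\end{quote}

The class $T=4D_0+2D_1+A_1+B_1$ satisfies
\[
T\cdot D_0=T\cdot D_1=0,\quad T\cdot A_1=1,\quad T\cdot B_1=4-m,\quad T^2=-K\cdot T=5-m .
\]
So $T$ is nef and $T^\perp$ is negative definite. Let $M_0$ be a $T$-minimal model obtained by contracting $D_0$ and $D_1$ first. We keep the same names for the images of curves. In $M_0$,
\[
T=A_1+B_1,\qquad A_1^2=-1,\qquad B_1^2=2-m,\qquad A_1\cdot B_1=2,
\]
and the later contractions take place away from $A_1\cup B_1$.

By $(*)$, applied on $M$ and pushed forward, the class $K+T$ on $M_0$ is zero or effective. In the second case its components are orthogonal to $T$, and one of them satisfies $K\cdot C=(K+T)\cdot C<0$. This would be a $(-1)$-sphere. Hence
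\[
K=-T\quad\text{on }M_0,
\]
and every irreducible curve in $M_0$ orthogonal to $T$ is a $(-2)$-sphere.

The curves $A_2$ and $B_2$, when they exist, meet $T$ once and are not contracted. Let $N_A$ be the sum of the curves $A_i$, $i\ge3$, which are not contracted, and define $N_B$ likewise. If $N_A\ne0$, it is connected and meets $A_2$. Being negative definite, it is a tree and $N_A^2=-2$. In fact it is a chain, since consecutive surviving curves meet. The same holds for $N_B$.

\begin{lem}\label{conic}
Suppose that a contraction $M_0$ of $M$ has $-K=A_1+B_1$, where $A_1$ and $B_1$ are $J$-holomorphic $(-1)$-spheres with $A_1\cdot B_1=2$. Then $M_0$ contains an embedded $J$-sphere $F$ with $F^2=0$ and $F\cdot A_1=F\cdot B_1=1$.
\end{lem}

\begin{proof}
Put $T=-K$. Since $K^2=2$, the lattice $\{A_1,B_1\}^\perp$ is even and negative definite, of rank $6$ and determinant $3$. So it is $E_6$. Choose a root $v$ in it for which $\omega(v)$ is least, and put $F=T+v$. Every irreducible curve $C$ orthogonal to $T$ is a root of this lattice. It satisfies $F\cdot C=v\cdot C\ge0$, since otherwise the reflection $v+(v\cdot C)C$ would have smaller area.

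We have $F^2=0$ and $K\cdot F=-2$. By $(*)$, a curve in the class $F$ passes through a point lying on none of the countably many curves of negative square. Let $C$ be a component through this point. Then $C^2\ge0$ and $1\le T\cdot C\le2$. If $T\cdot C=1$, then $C^2$ is odd, and $C^2\le1/2$ by the index inequality, which is impossible. So $T\cdot C=2$, and the remaining components are orthogonal to $T$. Thus $F\cdot(F-C)\ge0$, that is, $F\cdot C\le0$. By the light cone lemma $C$ is proportional to $F$. Hence $C=F$, and $C$ is an embedded sphere by adjunction.
\end{proof}

\subsubsection{Type $\mathbf E_6$}

If neither $A_2$ nor $B_2$ exists, Lemma~\ref{conic} gives $F\cdot D=2$. So by symmetry assume that $A_2$ exists, and put $B_2=0$ if $B_2$ does not.

Here $T^2=2$. By the index inequality and parity, a class $e$ with $T\cdot e=1$ has $e^2\le-1$. Therefore $A_2$, and $B_2$ if it exists, are $(-1)$-spheres. The same bound for $A_2+N_A$ and $A_2+N_B$ gives
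\[
A_2\cdot N_A\le1,\qquad A_2\cdot N_B\le1 .
\]
If $B_2$ exists, then $e=B_2+N_B$ has $T\cdot e=1$ and $e^2=-1$. The index inequality $(A_2+e)^2\le2$ gives $A_2\cdot e\le2$, with equality only if $A_2+e=T$. In that case $A_2\cdot N_A=-e\cdot N_A\le0$, so $N_A=0$. Hence in all cases
\[
A_2\cdot(N_A+B_2+N_B)\le2 .
\]

If $A_2\cdot B_2\le1$, we take $F=A_1+A_2$. It meets $B_1$ twice, and it meets at most two other components of $D$, once each.

If $A_2\cdot B_2=2$, then $A_2+B_2=T$ and $N_A=N_B=0$. We take $F$ from Lemma~\ref{conic}. Then $F\cdot D=2F\cdot T=4$, and $A_1$ and $B_1$ are sections.

\subsubsection{Type $\mathbf E_7$}

Here $A_2$ does not exist. The curve $B_2$ does, because we have excluded the rational double point. The class $2A_1+B_1$ has square $2$, meets $B_2$ once, and is orthogonal to $N_B$. As above, it follows that $B_2$ is a $(-1)$-sphere and that $B_2\cdot N_B\le1$.

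If $N_B=0$, contract $B_2$. Then Lemma~\ref{conic} applies and gives $F\cdot D=2$.

Otherwise, let $C$ be the component of $N_B$ meeting $B_2$, and take $F=B_1+2B_2+C$. It meets $A_1$ twice, it meets each of the at most two neighbors of $C$ in the chain $N_B$ once, and it meets no other component of $D$.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{milnor}]
By the two cases above, Proposition~\ref{integrable} applies to $(M,\omega,J,D)$. None of the preliminary changes of $J$ affected it near $D$. Let $J'$ be the resulting complex structure, and let $\varphi$ be the boundary function given for $(M,J')$ by Proposition~\ref{pinkham}. By Lemma~\ref{compare}, $W$ is deformation equivalent to the K\"ahler domain $M\setminus(\{\varphi>C\}\cup D)$. This domain is therefore minimal, so it is equivalent to a Milnor fiber. If $n=3$, the weighted homogeneous singularity is determined by $\Gamma$, since three points on $\PP$ have no moduli.
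\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $g=0$, apply Theorem~\ref{wendl}. If $g=1$, then $n=3$ by Proposition~\ref{list}, so every minimal filling is a Milnor fiber of $(X,0)$ by Theorem~\ref{milnor}. Apply Proposition~\ref{morse} to a generic linear form.
\end{proof}

\begin{example}
Take $b=2$ and $\alpha_i/\beta_i=2,3,6$. This graph is of type $\mathbf D$ and does not belong to a quotient singularity. The fundamental cycle has multiplicity $2$ at the center and $1$ on the arms, so $-Z^2=7$ and $r=6$. The singularity has a smoothing whose Milnor fiber is a rational homology ball~\cite{SSW}. By Theorem~\ref{main} and a count of Euler characteristics, every symplectic rational homology ball filling its link is given by seven Dehn twists on a torus with six holes. The minimal resolution is given by a factorization of the same monodromy into eleven twists.
\end{example}

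\begin{remark}
A standard argument shows that rationality cannot be dropped. Suppose that $(X,0)$ is weighted homogeneous and not rational, and that $Y$ is a rational homology sphere. An example of Milnor genus one is $x^2+y^3+z^7=0$. Then $Y$ is not an L-space~\cite{N}, so $-Y$ has a positive contact structure transverse to the Seifert fibers~\cite{LS}. A piece $Y\times[0,1]$ of the symplectization of a connection form is thus weakly convex at both ends. Cap off $-Y$ as in~\cite{El}, take a fiber sum inside the cap to make $b_1>0$, and blow down. This gives a minimal filling of $(Y,\xi)$ with $b_1>0$. It admits no PALF of any genus, since for a PALF the map $H_1(Y)\to H_1(W)$ is onto.

We do not know whether Theorem~\ref{main} holds for rational singularities of Milnor genus one whose graph is not star-shaped.
\end{remark}

Proposition~\ref{morse} applies to any function with an isolated singularity, and $(X,0)$ has finitely many smoothing components. For $g=1$, the page of the generic linear form has Euler characteristic $-r=1-\operatorname{mult}(X,0)$. So we also obtain the following.

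\begin{cor}
Let $(X,0)$ be a rational weighted homogeneous surface singularity of Milnor genus one. Its link has finitely many minimal symplectic fillings up to deformation, and all of them are Stein up to deformation. Every Milnor open book of $(X,0)$ extends to a PALF on each such filling $W$. For a generic linear form, this PALF has genus one and exactly $b_2(W)+\operatorname{mult}(X,0)$ singular fibers.
\end{cor}

\begin{thebibliography}{PPSU}

\bibitem[AB]{AB} S.~Alt{\i}nok and M.~Bhupal, \emph{Minimal page-genus of Milnor open books on links of rational surface singularities}, Contemp. Math. \textbf{475} (2008).

\bibitem[Ar]{Ar} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974).

\bibitem[BP]{BP} M.~Beke and O.~Plamenevskaya, \emph{Planar multilinks and rational singularities}, arXiv:2605.18994.

\bibitem[BOn]{BOn} M.~Bhupal and K.~Ono, \emph{Symplectic fillings of links of quotient surface singularities}, Nagoya Math. J. \textbf{207} (2012).

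\bibitem[BOz]{BOz} M.~Bhupal and B.~Ozbagci, \emph{Symplectic fillings of lens spaces as Lefschetz fibrations}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[BW]{BW} V.~Brejevs and A.~Wand, \emph{Stein-fillable open books of genus one that do not admit positive factorisations}, arXiv:2103.13250.

\bibitem[CNP]{CNP} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact $3$-manifolds}, Topology \textbf{45} (2006).

\bibitem[CP1]{CP1} H.~Choi and J.~Park, \emph{A Lefschetz fibration on minimal symplectic fillings of a quotient surface singularity}, arXiv:1802.03304.

\bibitem[CP2]{CP2} H.~Choi and J.~Park, \emph{On symplectic fillings of small Seifert $3$-manifolds}, arXiv:1904.04955.

\bibitem[CP3]{CP3} H.~Choi and J.~Park, \emph{A topological characterization of symplectic fillings of Seifert $3$-manifolds}, arXiv:2207.12663.

\bibitem[Da]{Da} E.~Dalyan, \emph{Open book decompositions of links of quotient surface singularities and support genus problem}, arXiv:1204.3576.

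\bibitem[Ed]{Ed} A.~Edmonds, \emph{Deformation of maps to branched coverings in dimension two}, Ann. of Math. \textbf{110} (1979).

\bibitem[El]{El} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004).

\bibitem[GGP]{GGP} P.~Ghiggini, M.~Golla and O.~Plamenevskaya, \emph{Surface singularities and planar contact structures}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem[LL]{LL} T.-J.~Li and A.-K.~Liu, \emph{General wall crossing formula}, Math. Res. Lett. \textbf{2} (1995).

\bibitem[LM]{LM} T.-J.~Li and C.~Y.~Mak, \emph{Symplectic divisorial capping in dimension $4$}, J. Symplectic Geom. \textbf{17} (2019).

\bibitem[L]{L} P.~Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[LS]{LS} P.~Lisca and A.~Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact $3$-manifolds, III}, J. Symplectic Geom. \textbf{5} (2007).

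\bibitem[McD]{McD} D.~McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[McL]{McL} M.~McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated singularity}, Invent. Math. \textbf{204} (2016).

\bibitem[Mi]{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies \textbf{61}, 1968.

\bibitem[MRW]{MRW} H.~Min, A.~Roy and L.~Wang, \emph{Spinal open books and symplectic fillings with exotic fibers}, arXiv:2410.10697.

\bibitem[N]{N} A.~N\'emethi, \emph{Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. \textbf{210} (2017).

\bibitem[NP]{NP} A.~N\'emethi and P.~Popescu-Pampu, \emph{On the Milnor fibres of cyclic quotient singularities}, Proc. Lond. Math. Soc. \textbf{101} (2010).

\bibitem[OO1]{OO1} H.~Ohta and K.~Ono, \emph{Simple singularities and symplectic fillings}, J. Differential Geom. \textbf{69} (2005).

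\bibitem[OO2]{OO2} H.~Ohta and K.~Ono, \emph{Symplectic $4$-manifolds containing singular rational curves with $(2,3)$-cusp}, Singularit\'es Franco-Japonaises, S\'emin. Congr. \textbf{10} (2005).

\bibitem[Or]{Or} S.~Orevkov, \emph{Riemann existence theorem and construction of real algebraic curves}, Ann. Fac. Sci. Toulouse Math. \textbf{12} (2003).

\bibitem[PPSU]{PPSU} H.~Park, J.~Park, D.~Shin and G.~Urz\'ua, \emph{Milnor fibers and symplectic fillings of quotient surface singularities}, Adv. Math. \textbf{329} (2018).

\bibitem[Pi1]{Pi1} H.~Pinkham, \emph{Normal surface singularities with $\mathbb C^*$ action}, Math. Ann. \textbf{227} (1977).

\bibitem[Pi2]{Pi2} H.~Pinkham, \emph{Deformations of normal surface singularities with $\mathbb C^*$ action}, Math. Ann. \textbf{232} (1978).

\bibitem[PS1]{PS1} O.~Plamenevskaya and L.~Starkston, \emph{Unexpected Stein fillings, rational surface singularities and plane curve arrangements}, Geom. Topol. \textbf{27} (2023).

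\bibitem[PS2]{PS2} O.~Plamenevskaya and L.~Starkston, \emph{Sandwiched singularities and nearly Lefschetz fibrations}, arXiv:2507.21293.

\bibitem[St]{St} L.~Starkston, \emph{Comparing star surgery to rational blow-down}, J. G\"okova Geom. Topol. \textbf{10} (2016).

\bibitem[SSW]{SSW} A.~Stipsicz, Z.~Szab\'o and J.~Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. \textbf{1} (2008).

\bibitem[Ta]{Ta} C.~Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[Th]{Th} W.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976).

\bibitem[W]{W} C.~Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. \textbf{151} (2010).

\end{thebibliography}

\end{document}
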